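# A commutative context-free language outside Greibach's family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study context-free languages that are closed under permuting the letters of their words. We give such a language, over four letters, that is not a one-counter language and cannot even be built from one-counter and linear languages by substitutions. Over three letters, one counter always suffices.

## 1 Introduction

A language is *commutative* if membership of a word depends only on the number of occurrences of each letter. The familiar commutative context-free languages, such as the set of words with as many $a$'s as $b$'s, are recognised with a single counter. As the order of the letters is irrelevant, one may expect that a stack never does better than a counter.

The conjecture that every commutative context-free language is a one-counter language belongs to the study of rational cones in the late 1970s. (We attribute it to Latteux from memory and have not been able to check its original wording. See [11] for his work on commutative languages and [1] for the open problems of that period.) To our knowledge it has remained open. The closest results are the following.

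- **Two letters:** Latteux [11] showed that commutative context-free languages over two letters are one-counter languages.
- **Counters without zero tests:** a commutative restricted one-counter language is regular, by a theorem of Latteux and Rozenberg [12].
- **Linear languages:** Kortelainen [10] reached the same conclusion for the substitution closure of the linear languages.
- **Criteria for context-freeness:** Beauquier, Blattner and Latteux [2] determined when the commutative closure of $FP^*$ is context-free, for finite sets of words $F$ and $P$.

We refute the conjecture in a strong form. Our example lies outside *Greibach's family* [3, 8], the substitution closure of the linear and one-counter languages. In particular it is not an iterated counter language. Boasson [4] gave the first language outside this family that does not generate all context-free languages by rational transductions. Ours has the same property and is commutative.

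Section 2 defines the example and states the main theorem. Section 3 shows that the example is context-free, and Section 4 determines in which directions certain of its words can be pumped. Section 5 constructs the orderings of letters on which linear grammars are inefficient. These ingredients are combined in Section 6. Section 7 shows that four letters are necessary.

## 2 Preliminaries

### 2.1 Families of languages

A *restricted one-counter automaton* is a finite nondeterministic automaton in which each transition reads a letter or the empty word $\varepsilon$, and adds $-1$, $0$ or $1$ to a counter. Along an accepting path the counter starts at $0$, stays non-negative and ends at $0$. A *one-counter automaton* may also test its counter for zero. It can therefore store any integer, by keeping the sign in its control state. A *linear grammar* has rules of the forms $X\to xY$, $X\to Yx$ and $X\to\varepsilon$, where $x$ is a letter or $\varepsilon$.

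Greibach's family $\mathrm{Gre}$ is the least family that contains the linear and the one-counter languages and is closed under substitution. We use a layered description of it.

- The languages of *depth* $0$ are $\{\varepsilon\}$ and the languages $\{x\}$, where $x$ is a letter.
- A language has *depth* $j+1$ if it is obtained by substituting languages of depth $j$ for the letters of a linear or restricted one-counter language.

A language of depth $j$ also has depth $j+1$, and the languages of finite depth are closed under substitution. They include the one-counter languages: cutting paths at their zero tests expresses such a language as a substitution of restricted one-counter languages into a regular one. Hence every member of $\mathrm{Gre}$ has finite depth.

In a layered description we may assume that every transition, and every rule other than $X\to\varepsilon$, carries a letter. It suffices to use a fresh letter whose image is $\{\varepsilon\}$.

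### 2.2 Vectors and slabs

We write $\psi(w)$ for the Parikh vector of a word $w$, and $v_x$ for the coordinate of a vector $v$ at the letter $x$. The sum of the coordinates is $|v|$. Linear forms are applied to words through $\psi$.

A *slab* is a language $\{w\mid f(w)\le 0\le g(w)\}$, where $f$ and $g$ are rational linear forms such that $f(x)\le g(x)$ for every letter $x$.

**Lemma 1.** *Every slab is a one-counter language.*

*Proof.* Scale $f$ and $g$ by a common factor to make them integral. On reading $x$, add to the counter any integer between $f(x)$ and $g(x)$. The possible totals on $w$ are exactly the integers between $f(w)$ and $g(w)$. Accept if the total is zero. ∎

Until Section 7 the alphabet is $\{a,b,c,d\}$. We call $a,b$ *positive* and $c,d$ *negative*, and put
$$t(v)=v_a+v_b-v_c-v_d .$$
Let $S$ be the set of vectors $v\in\mathbb N^4$ that satisfy at least one of the following conditions:
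$$v_a\le 10v_b\ \text{ and }\ v_b\le 10v_a, \tag{1}$$
$$0\le 100\,t(v)\le v_a, \tag{2}$$
$$10v_d-v_b\le 100\,t(v)\le 10v_d, \tag{3}$$
$$0\le 10\,t(v)\le \min(v_b,v_d). \tag{4}$$
Our example is the commutative language $L=\psi^{-1}(S)$.

**Theorem 2 (Main result).** *The language $L$ is context-free and does not belong to $\mathrm{Gre}$.*

## 3 Context-freeness

A stack can match positive letters with negative ones and observe which pairs are formed. We use it to count the pairs made of a $b$ and a $d$. This recognises condition (4) only in part, and conditions (1)–(3) cover the remainder.

**Lemma 3.** *There is a context-free language $M$ such that every word of $M$ satisfies (4), and $M$ contains every word whose vector $v$ satisfies $0\le 10\,t(v)<v_d-v_a$.*

*Proof.* We describe a pushdown automaton whose stack always holds letters of a single sign. Its control state may hold one *token*. The current input letter is pushed if the stack is empty or holds letters of the same sign. Otherwise it meets the top letter of the stack, with one of two outcomes.

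- If a token is held, the token is spent and only the positive letter of the two is discarded. If the input letter survives, it is processed again.
- If no token is held, both letters are discarded. We call this a *cancellation*.

After every tenth cancellation of a $b$ with a $d$, the automaton may take a token. It accepts if the stack is empty once the input has been processed.

In an accepting computation exactly $t(v)$ tokens are spent. There are at most $\min(v_b,v_d)$ cancellations of a $b$ with a $d$, so (4) holds.

Now suppose that $0\le 10\,t(v)<v_d-v_a$, and let the automaton take the first $t(v)$ tokens on offer and no others. Suppose it spends $j\le t(v)$ of them. The final stack has $t$-value $t(v)-j\ge0$, so it holds no negative letter. Thus every $d$ has been cancelled, and at least $v_d-v_a>10\,t(v)$ of them have been cancelled with a $b$. So $t(v)$ tokens were taken, and each was followed by a further cancellation, before which it was spent. Therefore $j=t(v)$ and the stack is empty. ∎

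**Proposition 4.** *The language $L$ is context-free.*

*Proof.* Conditions (1), (2) and (3) define slabs, the pairs $(f,g)$ being
$$(v_a-10v_b,\ 10v_a-v_b),\qquad (100t-v_a,\ 100t),\qquad (100t-10v_d,\ 100t-10v_d+v_b).$$
We show that $L$ is the union of these slabs and $M$. The union is contained in $L$ by Lemma 3.

Conversely, let $v$ satisfy (4) and none of (1)–(3). If $v_a>10v_b$, then $100\,t(v)\le 10v_b<v_a$, which gives (2). As (1) fails, we must have $v_b>10v_a$. The upper bound in (3) follows from (4), so the lower bound fails:
$$100\,t(v)<10v_d-v_b<10(v_d-v_a).$$
By Lemma 3, all words with vector $v$ belong to $M$. ∎

## 4 A remark about pumping

Let $z=(51,1224,50,1150)$, in the order $a,b,c,d$. We have $t(z)=75$, so $z$ satisfies (4). Fix an integer $\lambda\ge1$. A *pump* is a vector $p\in\mathbb N^4$ such that $\lambda z+jp\in S$ for all $j\in\mathbb N$.

**Lemma 5.** *Let $p$ be a pump.*

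1. *If $p_b=0$, then $p_c+p_d\le p_a\le \frac{100}{99}(p_c+p_d)$.*
2. *If $p_a=0$, then $p_b\le p_c+\frac{11}{10}p_d$.*
3. *If $p$ involves at most one letter, then $p=0$.*
4. *If $0<|p|\le 30\lambda$, then $p$ involves letters of both signs.*

*Proof.* Write $v=\lambda z+jp$.

1\. Here $v_b=1224\lambda$ is constant. Condition (1) fails for large $j$: either $v_a$ tends to infinity, or $v_a=51\lambda$ and $v_b>10v_a$. Condition (3) asks that $10v_d-100\,t(v)$ lie in $[0,v_b]$. This quantity is affine in $j$ and equals $4000\lambda$ at $j=0$, so (3) also fails for large $j$. Hence (2) or (4) holds for infinitely many $j$. In the latter case $t(p)=0$. In both cases $0\le100\,t(p)\le p_a$, which is the claim.

2\. Here $v_a=51\lambda$ is constant and (1) always fails. Each of (2)–(4) implies $10\,t(v)\le v_d+v_a$. Letting $j$ grow gives $10\,t(p)\le p_d$.

3\. This follows from the first two items.

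4\. By the first item, $p$ cannot involve only negative letters. Suppose that it involves only positive ones, and choose $j$ with $40\lambda<j|p|\le70\lambda$. Then $t(v)>115\lambda$ and $v_a\le121\lambda$. So $10v_a<v_b$, $\ 100\,t(v)>v_a$ and $10\,t(v)>v_d$, and all four conditions fail. ∎

## 5 Interlude: zigzags

A linear grammar matches the two sides of a factor in a nested fashion. We construct words in which disjoint nested matchings achieve very little. The construction uses oscillations at widely separated scales, a device also used to keep common subsequences short in deletion codes [6].

Draw a word over $\{U,D\}$ on the real line, each letter occupying a unit interval. The *rise* of a real interval is the length of its part covered by $U$'s minus the length of its part covered by $D$'s. Two intervals *meet* if their intersection has positive length.

A *zigzag* is such a word together with a factorisation into *bars*, each a non-empty power of $U$ or of $D$. Adjacent bars may carry the same letter. An *arc* joins an interior point of a $U$-bar $\alpha$ to an interior point of a $D$-bar $\beta$, in either order. Its *value* is $\min(|\alpha|,|\beta|)$.

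A *rainbow system* is a finite set of arcs with distinct endpoints such that:

- no two arcs cross;
- any two arcs lying under a common arc are nested;
- each bar contains at most four endpoints.

**Lemma 6.** *For every $\eta>0$ there are $n\ge1$ and a zigzag $W$, with $51n$ letters $U$ and $50n$ letters $D$, that has the following properties.*

1. *The rise of an interval is at most twice the length of the longest $U$-bar it meets. The opposite of the rise is at most twice the length of the longest $D$-bar it meets. (The length is taken to be $0$ if there is no such bar.)*
2. *The total value of any rainbow system is at most $\eta n$.*

*Proof.* Fix an integer $r\ge\max(2,2004/\eta)$. A *type* is a word $\tau$ over $\{1,\dots,r\}$ of length less than $r$. Types of length $r-1$ are *leaves*. Choose pairwise distinct powers $s_\tau$ of $2r$ such that $s_{\tau i}<s_\tau$. Define integers
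$$m_\varepsilon=50,\qquad m_{\tau i}=\frac{s_\tau}{2r\,s_{\tau i}},$$
and words
$$X_\tau=\big(U^{s_\tau}\,Y_\tau\,D^{s_\tau}\,Y_\tau\big)^{m_\tau},\qquad
Y_\tau=\begin{cases}\varepsilon&\text{if $\tau$ is a leaf,}\\ X_{\tau1}X_{\tau2}\cdots X_{\tau r}&\text{otherwise.}\end{cases}$$
The displayed factors $U^{s_\tau}$ and $D^{s_\tau}$ are the bars of type $\tau$. Put $n=r s_\varepsilon$ and $W=U^nX_\varepsilon$. The prefix $U^n$ is a single bar with a type of its own. The lengths of bars of different types differ by a factor of at least $r$.

In $X_{\tau i}$ the bars of type $\tau i$ have total length $s_\tau/r$. Each bar of non-leaf type $\tau$ is followed by its own copy of $Y_\tau$, in which the bars of types $\tau1,\dots,\tau r$ therefore have total length $s_\tau$. So total length is preserved from one generation of types to the next. This has three consequences:

- the leaf bars in $X_{\tau i}$ have total length $s_\tau/r$;
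- the leaf bars in $W$ have total length $100s_\varepsilon=100n/r$;
- $X_\varepsilon$ has length $100n$, and half of its letters are $U$'s.

For the first property, observe that the bars of any one type have equal lengths and alternate between $U$ and $D$ along $W$. Their contribution to the rise of an interval is thus at most their common length. It is positive only if the interval meets a $U$-bar of that type. Summing a geometric series gives the first bound, and the second is symmetric.

For the second property we divide the arcs into three classes.

*Arcs between bars of different types.* The value of such an arc is at most $1/r$ times the length of its longer bar. These arcs contribute at most $4\cdot101n/r$.

*Arcs between bars of the same type $\tau i$ in different copies of $X_{\tau i}$.* Fix $\tau$, and let $y$ be the number of copies of $Y_\tau$, which is also the number of bars of type $\tau$. Each arc under consideration joins two different copies of $Y_\tau$. Since arcs do not cross, the resulting simple graph on these copies is outerplanar and has at most $2y$ edges.

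All the arcs that give one edge use the same index $i$. Indeed, the factors $X_{\tau1},\dots,X_{\tau r}$ appear in the same order in both copies, so arcs with different indices would cross. Thus one edge accounts for a value of at most $4s_\tau/r$, and the type $\tau$ for at most $8ys_\tau/r$. Summing over $\tau$ gives at most $800n/r$.

*Arcs between bars of the same type $\tau$ in one copy of $X_\tau$.* Call these arcs *local*. To each bar $\alpha$ containing the left endpoint of a local arc we assign a set $F_\alpha$ of leaf bars, of total length at least $|\alpha|/2$.

If $\alpha$ is a leaf bar, put $F_\alpha=\{\alpha\}$. Otherwise, the copy of $Y_\tau$ that follows $\alpha$ lies under the arc. The local arcs inside this copy are pairwise nested, and each lies within one of its $r$ factors $X_{\tau i}$. So at most one factor contains a local arc. Let $F_\alpha$ consist of the leaf bars of the factors that contain none.

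These sets are pairwise disjoint. This is clear for two bars of the same generation. If $\alpha'$ is of a later generation than $\alpha$ and $F_{\alpha'}$ meets one of the factors following $\alpha$, then that factor contains $\alpha'$ and its local arc, so it was excluded from $F_\alpha$. Consequently the local arcs contribute at most $4\cdot2\cdot100n/r$.

The total value is at most $2004n/r\le\eta n$. ∎

## 6 The language lies outside Greibach's family

Suppose that $L$ has depth $k\ge1$, and fix a layered description of it. Take $W$ and $n$ from Lemma 6 with $\eta=2^{-k-2}$. For a large integer $N$, let $w$ be the image of $W$ under
$$U\mapsto (a^Nb^{24N})^N,\qquad D\mapsto(c^Nd^{23N})^N .$$
Then $\psi(w)=nN^2z$, so $w\in L$. Pumps are taken with respect to $\lambda=nN^2$. The constants in $O(\cdot)$ may depend on the description and on $W$, but not on $N$.

Give each positive letter the *weight* $1/25$ and each negative letter the weight $-1/24$, and write $\omega$ for total weight. Lay $w$ over $W$, sharing each unit interval evenly among the letters of its image. The weight of a factor of $w$ is then $N^2$ times its rise. In particular
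$$\omega(w)=nN^2 .$$

We show that the description cannot produce this much weight. First, we decompose its paths and derivations into cycles. Second, we show that the letters handled by a counter have weight at most $O(N)$. Third, we bound the contribution of the linear grammars by the value of a rainbow system.

### 6.1 First step: cycles

A *parse* of $w$ is a tree with its root at level $k$, which witnesses that $w$ belongs to the described language. Each node has a *piece*, which is a possibly empty interval of $w$. The piece of the root is $w$, and pieces at level $0$ have length at most one. At a positive level, the piece of a node is the concatenation of the pieces of its children, and the node is of one of two kinds.

- A *counter node* carries an accepting path of a restricted one-counter automaton.
- A *linear node* carries a derivation in a linear grammar.

Each step of the path or derivation, apart from a final rule $X\to\varepsilon$, corresponds to one child and *emits* its piece. Suppose we insert copies of steps, along with their subtrees, and obtain another accepting path or derivation. The result is then a parse of a word of $L$. All our pumps arise in this way.

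Fix a parse of $w$ with as few nodes as possible. A *block* is a maximal factor of $w$ that is a power of one letter; there are $O(N)$ blocks. A node is *pure* if its piece is empty or lies within a block, and *mixed* otherwise. It is *wide* if its piece contains letters of both signs. Let $m(\nu)$ be one plus the number of block boundaries strictly inside the piece of $\nu$. Since the pieces at each level are disjoint,
$$\sum_{\nu\text{ mixed}}m(\nu)=O(N),\qquad\text{and there are $O(1)$ wide nodes.} \tag{5}$$
A node *owns* the letters in the pieces of its pure children. Every letter of $w$ is owned by exactly one mixed node.

Let $\nu$ be a node of positive level. Set aside the $O(m(\nu))$ steps that correspond to mixed children. Cut the other steps into $O(m(\nu))$ *stretches* of consecutive steps, so that a stretch emits letters from only one block. For a linear node we allow one block on the left and one on the right.

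Read each stretch in order, and whenever a state or non-terminal repeats, remove the simple cycle just completed. The moment of its removal is the *date* of the cycle. At any moment, all but $O(m(\nu))$ of the steps performed so far belong to cycles already removed. We write $\psi(\gamma)$ for the vector of letters emitted by a cycle $\gamma$. At a counter node, $e(\gamma)$ denotes its effect on the counter.

**Lemma 7.** *For large $N$, pure nodes have pieces of length $O(1)$. Moreover, at every node $\nu$ of positive level one can select cycles that emit all but $O(m(\nu))$ of the letters owned by $\nu$, in such a way that the following holds. If any cycle is selected, then $\nu$ is wide, and:*

1. *If $\nu$ is linear, each selected cycle emits positive letters on one side and negative letters on the other. Both numbers are non-zero, and the first is at most $11/10$ times the second.*
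2. *If $\nu$ is a counter node, then:*
   - *each selected cycle has a non-zero effect and emits a non-empty power of one letter;*
   - *the increasing ones all emit letters of one sign, and the decreasing ones letters of the other;*
   - *at any moment the counter is within $O(m(\nu))$ of the total effect of the selected cycles dated so far;*
   - *if a selected increasing cycle $\gamma$ is dated before a selected decreasing cycle $\delta$, then $|e(\delta)|\,\psi(\gamma)+e(\gamma)\,\psi(\delta)$ is a pump.*

*Proof.* We argue by induction on the level, so the pure children of $\nu$ have pieces of length $O(1)$. Every cycle then emits $O(1)$ letters. Once the selection is made, the length bound follows for a pure node $\nu$, because such a node owns its whole piece, has $m(\nu)=1$ and is not wide.

At a linear node, select the cycles that emit at least one letter. Any cycle can be repeated, so its vector is a pump of size $O(1)$ involving at most two letters. The assertions follow from Lemma 5.

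Now let $\nu$ be a counter node whose automaton has $q$ states. No configuration (state and counter value) occurs twice in one stretch. Otherwise the steps in between could be repeated and would give a pump involving at most one letter. By Lemma 5(3) they would emit nothing, and deleting them would give a smaller parse. So at most $q^2$ cycles per stretch are dated at a moment when the counter is below $q$. Discard these cycles.

Copies of any remaining cycle can be run at its date, since the counter drops by at most $q$ within one copy. A cycle of effect zero therefore gives a pump and emits nothing. Discard these cycles too.

Suppose an increasing cycle $\gamma$ is dated before a decreasing cycle $\delta$. Inserting $j|e(\delta)|$ copies of $\gamma$ and $je(\gamma)$ copies of $\delta$ at their dates yields an accepting path. This gives the pump in the statement, and its size is $O(1)$. By Lemma 5(4),

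$(\ast)$ either $\gamma$ and $\delta$ both emit nothing, or they both emit letters and these have opposite signs.

The counter is never negative, so only $O(m(\nu))$ decreasing cycles have no increasing cycle before them. It ends at zero, so only $O(m(\nu))$ increasing cycles have no decreasing cycle after them. Discard both kinds.

Among the cycles that are left, the first increasing one precedes every decreasing one, and the last decreasing one follows every increasing one. By $(\ast)$ there are two possibilities. If none of them emits a letter, we select nothing. Otherwise they all emit letters, with signs as required, and we select them all. We have discarded only $O(m(\nu))$ cycles that emit a letter or change the counter, which gives the two estimates. ∎

By (5) and Lemma 7, the mixed nodes that are not wide own $O(N)$ letters altogether. Every letter in the piece of such a node is owned by such a node. Hence
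$$\text{the pieces of the mixed nodes that are not wide cover $O(N)$ letters.} \tag{6}$$

### 6.2 Second step: counter nodes

A counter does not record which letters were responsible for its value. Its rate of exchange between $b$ and $d$ is therefore controlled by the other three rates.

**Lemma 8.** *The letters owned by a wide counter node have total weight at most $O(N)$.*

*Proof.* If no cycle is selected, the node owns $O(N)$ letters. Assume otherwise. Below, "cycle" means "selected cycle".

In any interval of $w$ we have $\#b\le24\,\#a+O(N)$ and $\#d\le23\,\#c+O(N)$. The same bounds hold for the owned letters in any interval. Indeed, by (5) and (6), these are obtained from a union of $O(1)$ intervals by deleting $O(N)$ letters.

Suppose that the increasing cycles emit positive letters. Let $\gamma$ be the earliest cycle emitting $a$'s, and $\delta$ the latest cycle emitting $c$'s.

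Before the date of $\gamma$, only $O(N)$ owned $a$'s are emitted, hence only $O(N)$ owned positive letters. So $O(N)$ increasing cycles precede $\gamma$. As the counter is non-negative, $O(N)$ decreasing cycles precede it. Likewise $O(N)$ decreasing cycles follow $\delta$ and, as the counter ends at zero, $O(N)$ increasing cycles follow it.

If $\gamma$ or $\delta$ does not exist, or if $\delta$ precedes $\gamma$, this argument shows that there are $O(N)$ cycles in all, and we are done. Otherwise all but $O(N)$ cycles are dated between $\gamma$ and $\delta$. Call those cycles *central*.

If the increasing cycles emit negative letters, argue in the same way with $\delta$ the earliest cycle emitting $c$'s and $\gamma$ the latest emitting $a$'s.

In either case, let $\kappa$ and $\kappa'$ be central cycles emitting positive and negative letters respectively. Each of the pairs $\{\gamma,\kappa'\}$, $\{\gamma,\delta\}$ and $\{\kappa,\delta\}$ gives a pump by Lemma 7. Define the *rate* of a cycle $\xi$ as $h(\xi)=|e(\xi)|/|\psi(\xi)|$. In the pump given by a cycle $\xi$ with positive letters and a cycle $\xi'$ with negative letters, the ratio of positive to negative letters is $h(\xi')/h(\xi)$. With $\theta=100/99$, the first two items of Lemma 5 give
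$$h(\kappa')\le\theta\,h(\gamma),\qquad h(\gamma)\le h(\delta),\qquad h(\delta)\le\theta\,h(\kappa).$$

Let $P$ and $P'$ be the numbers of positive and negative letters emitted by the central cycles. The total effect of these cycles is $O(N)$ in absolute value, so
$$\theta^{-1}h(\delta)\,P\le\theta\,h(\delta)\,P'+O(N).$$
Rates are bounded below by a positive constant, whence $P\le\theta^2P'+O(N)$. As $\theta^2<25/24$, we get $P/25-P'/24\le O(N)$. The node owns only $O(N)$ other letters. ∎

### 6.3 Third step: linear nodes

For a node $\nu$, let $\omega^+(\nu)$ be the maximum of $0$ and the weight of its piece.

Consider a linear node with at least one selected cycle. Call a stretch *active* if it contains a selected cycle. An active stretch has one of two orientations, according to whether it emits its positive letters on the left or on the right. Cut the whole derivation into consecutive *phases*, without cutting any stretch, so that:

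- every phase contains an active stretch;
- the active stretches of one phase have the same orientation;
- consecutive phases have opposite orientations.

A phase $\varphi$ emits one interval of $w$ on the left and one on the right. Call them $A_\varphi$ and $B_\varphi$, where $A_\varphi$ is the one that receives the positive letters of the active stretches. Let $\alpha_\varphi$ be a longest $U$-bar meeting $A_\varphi$, and $\beta_\varphi$ a longest $D$-bar meeting $B_\varphi$. Let $g_\varphi$ be the sum of $\omega^+$ over the mixed children emitted during $\varphi$.

**Lemma 9.** *Every phase $\varphi$ satisfies*
$$\omega(A_\varphi)+\omega(B_\varphi)\le 2g_\varphi+2N^2\min(|\alpha_\varphi|,|\beta_\varphi|)+O(N).$$

*Proof.* We omit the subscripts. A selected cycle emits $i$ positive letters into $A$ and $j$ negative letters into $B$, with $i\le\frac{11}{10}j$. Its contribution to $\omega(A)+2\omega(B)$ is $i/25-2j/24\le0$. The other owned letters contribute $O(N)$, and the mixed children at most $2g$. Hence
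$$\omega(A)+2\omega(B)\le 2g+O(N).$$
This yields the two inequalities
$$\omega(A)+\omega(B)\le2g-\omega(B)+O(N),\qquad \omega(A)+\omega(B)\le g+\tfrac12\omega(A)+O(N).$$
By Lemma 6(1), we have $-\omega(B)\le2N^2|\beta|$ and $\omega(A)\le2N^2|\alpha|$. ∎

**Lemma 10.** *At each level there are $O(1)$ phases, and the sum of $\min(|\alpha_\varphi|,|\beta_\varphi|)$ over them is at most $\eta n$.*

*Proof.* For each phase at the given level, draw an arc between an interior point of $A_\varphi\cap\alpha_\varphi$ and an interior point of $B_\varphi\cap\beta_\varphi$. The arcs of one node are nested, and different nodes have disjoint pieces. The first two conditions on a rainbow system follow.

The piece of a node that has phases contains a negative letter, so a $U$-bar meets at most two such pieces. Within one piece, two intervals $A_\varphi$ emitted on the same side are separated by some $B_{\varphi'}$, which contains a negative letter. Hence a $U$-bar meets at most four intervals $A_\varphi$. Symmetrically, a $D$-bar meets at most four intervals $B_\varphi$.

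The arcs thus form a rainbow system. Their number is at most four times the number of bars, and Lemma 6(2) bounds their total value. ∎

### 6.4 Main theorem

**Theorem 2 (Main result).** *The language $L$ is context-free and does not belong to $\mathrm{Gre}$.*

*Proof.* The first assertion is Proposition 4. If $L\in\mathrm{Gre}$, then $L$ has some depth $k\ge1$ and the analysis above applies. Let $G_j$ be the sum of $\omega^+(\nu)$ over the mixed nodes of level $j$. Then $G_0=0$ and $G_k=nN^2$.

For $j\ge1$ we bound the contributions to $G_j$ as follows.

- The nodes that are not wide contribute $O(N)$ in total, by (6).
- A wide counter node contributes at most $O(N)$ plus the sum of $\omega^+$ over its mixed children, by Lemma 8. By Lemma 7, the same holds for a wide linear node with no selected cycle.
- The piece of any other wide node is partitioned by the intervals of its phases, so Lemmas 9 and 10 apply.

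There are $O(1)$ wide nodes and $O(1)$ phases, so
$$G_j\le 2G_{j-1}+2\eta nN^2+O(N).$$
It follows that
$$nN^2=G_k\le2^{k+1}\eta\, nN^2+O(N)=\tfrac12nN^2+O(N),$$
which is false for large $N$. ∎

**Remark.** Since $L$ is defined by finitely many linear inequalities, it is accepted by an automaton with several blind counters. Such languages are closed under rational transductions and do not include all context-free languages [9]. So $L$ is not a generator of the context-free languages, as announced in the introduction.

## 7 The case of three letters

The alphabet in Theorem 2 cannot be reduced. The argument below is elementary and close in subject to [2]. Its last case uses a greedy cancellation of the kind found in the Boyer–Moore majority algorithm [5].

We rely on a theorem of Ginsburg and Spanier (see [7, Section 5.4]): the Parikh image of a context-free subset of $a^*b^*c^*$ is a finite union of sets $v+\mathbb NP$, where $P\subseteq\mathbb N^3$ is finite and each vector of $P$ has at most two non-zero coordinates. Here $\mathbb NP$ is the additive monoid generated by $P$.

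**Proposition 11.** *Every commutative context-free language over at most three letters is a one-counter language.*

*Proof.* A commutative language has the same Parikh image as its intersection with $a^*b^*c^*$. One-counter languages are closed under finite unions and under inserting a fixed multiset of letters at arbitrary places. So it is enough to treat $\psi^{-1}(\mathbb NP)$, for $P$ as above with $0\notin P$ and $P\neq\emptyset$.

We may assume that $P$ is linearly independent. Otherwise there is a relation $\sum_{p\in I}n_pp=\sum_{p\in J}n_pp$ with $I,J$ disjoint and non-empty and with positive integer coefficients. Applying it from left to right as long as possible, we write any element of $\mathbb NP$ so that some $p\in I$ has a coefficient below $n_p$. Thus $\mathbb NP$ is a finite union of translates of sets $\mathbb N(P\setminus\{p\})$.

For independent $P$, a vector belongs to $\mathbb NP$ exactly when it lies in the real cone $C$ generated by $P$ and has integral coefficients with respect to $P$. Integrality can be checked by a finite automaton. When $P=\{p_1,p_2,p_3\}$, we write $\ell_1,\ell_2,\ell_3$ for the dual basis. There are four cases.

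*$P$ lies in a coordinate plane.* Then $C$ forbids one letter and confines the frequency of another to a closed rational interval. This is a slab over two letters.

*$P=\{p_1,p_2\}$ lies in no coordinate plane.* Some coordinate vanishes at $p_1$ but not at $p_2$, and conversely. So every non-negative vector in the plane spanned by $P$ belongs to $C$. This is a slab with $f=g$.

*$P=\{p_1,p_2,p_3\}$, and $p_1,p_2$ lie in a common coordinate plane.* Then $\ell_3$ is a positive multiple of a coordinate, so $C$ is defined among non-negative vectors by $\ell_1\ge0$ and $\ell_2\ge0$. A coordinate that vanishes at $p_3$ has the form $\mu_1\ell_1+\mu_2\ell_2$ with $\mu_1,\mu_2\ge0$. If both are positive, we get the slab with $f=-\mu_2\ell_2$ and $g=\mu_1\ell_1$. Otherwise one of the two inequalities is redundant, and a single inequality $g\ge0$ is a slab with $f$ sufficiently negative.

*The three vectors of $P$ have supports $\{a,b\}$, $\{b,c\}$ and $\{a,c\}$.* Let $B$ be their largest entry. Besides checking integrality, the automaton works in two stages.

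In the first stage it maintains a vector $\rho\in\mathbb N^3$, initially zero. If some $p_i\le\rho$, it subtracts one such $p_i$. Otherwise it reads a letter and adds it to $\rho$. Just before a letter is read, at most one coordinate of $\rho$ is at least $B$. So at all times at most one coordinate exceeds $B$. Its excess over $B$ is kept in the counter, and everything else in the control state.

At any moment the automaton may choose an index $i$ and enter the second stage, in which it checks that $\ell_i(\rho)+\ell_i(u)=0$, where $u$ is the unread input. Let $x$ be the letter represented in the counter, or any letter if the counter is zero. By the second case, the non-negative vectors killed by $\ell_i$ lie in the cone of the other two vectors of $P$. In particular $\ell_i(x)\ne0$. The running total can therefore be stored in the form $\ell_i(x)\,y+y'$, with the integer $y$ in the counter and $y'$ ranging over a finite set.

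If the check succeeds, then $\rho+\psi(u)$ lies in $C$, and so does the vector of the whole input. Conversely, suppose the input has vector $\sum_i n_ip_i$ with $n_i\in\mathbb N$. The automaton enters the second stage as soon as some $p_i$ has been subtracted $n_i$ times, and the check then succeeds. That moment must come: until it does, at the end of the input $\rho$ dominates all three vectors and another subtraction is made. ∎

## References

[1] J.-M. Autebert, J. Beauquier, L. Boasson and M. Nivat. Quelques problèmes ouverts en théorie des langages algébriques. *RAIRO Informatique théorique* 13(4):363–378, 1979.

[2] J. Beauquier, M. Blattner and M. Latteux. On commutative context-free languages. *Journal of Computer and System Sciences* 35, 1987.

[3] J. Berstel. *Transductions and Context-Free Languages*. Teubner, 1979.

[4] L. Boasson. The inclusion of the substitution closure of linear and one-counter languages in the largest sub-AFL of the family of algebraic languages is proper. *Information Processing Letters* 2:135–140, 1973.

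[5] R. S. Boyer and J S. Moore. MJRTY: a fast majority vote algorithm. In *Automated Reasoning: Essays in Honor of Woody Bledsoe*. Kluwer, 1991.

[6] B. Bukh, V. Guruswami and J. Håstad. An improved bound on the fraction of correctable deletions. *IEEE Transactions on Information Theory* 63(1), 2017.

[7] S. Ginsburg. *The Mathematical Theory of Context-Free Languages*. McGraw-Hill, 1966.

[8] S. A. Greibach. Chains of full AFL's. *Mathematical Systems Theory* 4:231–242, 1970.

[9] S. A. Greibach. Remarks on blind and partially blind one-way multicounter machines. *Theoretical Computer Science* 7:311–324, 1978.

[10] J. Kortelainen. Every commutative quasirational language is regular. *RAIRO Informatique théorique et applications* 20(3):319–337, 1986.

[11] M. Latteux. Cônes rationnels commutatifs. *Journal of Computer and System Sciences* 18:307–333, 1979.

[12] M. Latteux and G. Rozenberg. Commutative one-counter languages are regular. *Journal of Computer and System Sciences* 29:54–57, 1984.
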